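# A short proof that parabolic normalizers act elliptically on the additional length graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antolín and Cumplido proved that, in an irreducible Artin–Tits group of spherical type and rank at least 3, periodic elements and elements normalizing a nontrivial proper parabolic subgroup act elliptically on the additional length graph. We deduce this theorem from one short computation in the prefix lattice. No description of normalizers is needed, and their bound of 9 absorbable factors drops to 4. In an independent section we prove their free-product theorem by ping-pong, without hyperbolic geometry and with the explicit constant 33.

## 1. Introduction

Let $A$ be an Artin–Tits group of spherical type, with standard generators (*letters*) $\Sigma$, positive monoid $A^+$ and Garside element $\Delta$. Write $x\preceq y$, and call $x$ a *prefix* of $y$, if $x^{-1}y\in A^+$. Put
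$$\inf x=\max\{p:\Delta^p\preceq x\},\qquad \sup x=\min\{p: x\preceq\Delta^p\}.$$

Following Calvez and Wiest [CW1], an element $y$ is *absorbable* if $\inf y=0$ or $\sup y=0$, and some $x\in A$ satisfies
$$\inf(xy)=\inf x,\qquad \sup(xy)=\sup x.$$
We then say that $x$ *absorbs* $y$. In that case $xy$ absorbs $y^{-1}$, so inverses of absorbable elements are absorbable.

The *additional length graph* $\mathcal C_{AL}(A)$ has vertex set $A/\langle\Delta\rangle$. Distinct vertices $g\langle\Delta\rangle$ and $gy\langle\Delta\rangle$ are joined when $y$ is absorbable or *simple* (meaning $1\preceq y\preceq\Delta$). The graph is connected, and $A$ acts on it by isometries. We write $d$ for the distance and $o$ for the vertex $\langle\Delta\rangle$. An element is *elliptic* if one, hence each, of its orbits is bounded.

For $Y\subseteq\Sigma$, let $A_Y=\langle Y\rangle$. These are the *standard parabolic subgroups*, and their conjugates are the *parabolic subgroups*. The nontrivial proper irreducible ones are the vertices of a simplicial complex $\mathcal P(A)$, on which $A$ acts by conjugation [CGGW]. An element is *periodic* if one of its positive powers acts trivially on $\mathcal P(A)$.

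### Previous results

Calvez and Wiest [CW1] showed that periodic and reducible braids are elliptic. The main theorem of Antolín and Cumplido [AC] extends this to all irreducible $A$ that are neither cyclic nor dihedral, that is, to $|\Sigma|\ge3$:

> *Periodic elements, and elements that preserve a simplex of $\mathcal P(A)$ or normalize a nontrivial proper parabolic subgroup, act elliptically on $\mathcal C_{AL}(A)$.*

The statement fails in the dihedral types, including $A_2$ and $B_2$ [CW3].

Antolín and Cumplido show that an element normalizing a nontrivial proper $A_Y$ is a product of at most 9 absorbable elements. Three of these account for a power of $\Delta$, so their argument bounds the displacement of $o$ by 6. They compute normal forms of products of ribbons, and rely on three structural inputs:

- the description of normalizers as centralizers;
- the classification of minimal positive conjugators [CGGW, Proposition 6.3];
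- results of Paris and Godelle on ribbons.

To my knowledge, theirs is the only proof in the literature.

### What is new

We give a proof that needs none of these tools and yields a stronger statement.

**Theorem 1.** *Let $A$ be of spherical type, irreducible or not, with $|\Sigma|\ge 3$.*

*(a) Suppose that $g^{-1}sg\in A_Y$ for some $s\in\Sigma$ and some $Y\subsetneq\Sigma$. Then $g=\Delta^p y_1y_2y_3$ with $p\in\mathbb Z$ and each $y_i$ absorbable. In particular, $d(o,go)\le3$.*

*(b) The normalizer of any nontrivial proper parabolic subgroup has an orbit of diameter at most 3 in $\mathcal C_{AL}(A)$. Periodic elements, and elements preserving a simplex of $\mathcal P(A)$, are elliptic.*

The new idea is to use one absorbing element throughout: a positive element $y$ is absorbed by $(y\vee s^k)^{-1}$, for a suitable letter $s$ and large $k$. This handles both the elements of $A_Y$ and a well-chosen representative of the coset of $g$. The whole proof is in Section 3. A remark there shows that the element $g$ in (a) is also a product of 4 absorbable elements.

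The second theorem of [AC] provides, for irreducible $A$ with $|\Sigma|\geq 3$, a positive element that generates a free product with every proper $A_X$. Its length in simple elements is bounded by an unspecified universal constant. That proof uses their main theorem, the hyperbolicity of $\mathcal C_{AL}(A)$, and the quantitative weak proper discontinuity theorem of [CW2]. Section 4 proves the following directly.

**Theorem 2.** *Let $A$ be irreducible of spherical type with $|\Sigma|\ge2$.*

*(a) There is $f\in A$ such that $\langle A_X,fA_Yf^{-1}\rangle=A_X*fA_Yf^{-1}$ for all $X,Y\subsetneq\Sigma$.*

*(b) There is a nontrivial $g_*\in A^+$, a product of at most 33 simple elements, such that $\langle A_X,g_*\rangle=A_X*\langle g_*\rangle$ for all $X\subsetneq\Sigma$.*

## 2. Background

The monoid defined by the Artin presentation embeds in $A$ [BS, De]. The two sides of a defining relation have the same length and involve the same letters. So a positive element has a well-defined length and set of letters.

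Theorem 1 uses only the following further classical facts [BS, De, DP].

**(F1)** The order $\preceq$ is a lattice order on $A$, with operations $\wedge$ and $\vee$, and $\Delta=\bigvee\Sigma$. Every element lies between two powers of $\Delta$. Conjugation by $\Delta$ permutes $\Sigma$. Hence $\preceq$ is invariant under right multiplication by $\Delta^{\pm1}$, as well as under all left multiplications. In particular, $\inf(x^{-1})=-\sup x$ and $\inf(xy)\ge\inf x+\inf y$.

**(F2)** For $s\in\Sigma$ and $k\ge0$, we have $\sup(s^k)=k$. Indeed, the normal form of $s^k$ is $s\cdot s\cdots s$.

**(F3)** Each $A_Y$, and hence each coset $gA_Y$, is closed under $\wedge$ and $\vee$. Positive elements of $A_Y$ involve only letters of $Y$. If $Y\neq\Sigma$, then $\inf\le0$ on $A_Y$.

To see (F3), let $\delta$ be the Garside element of $A_Y$. Any $a,b\in A_Y$ lie between $\delta^{-j}$ and $\delta^{j}$ for large $j$. This interval is a translate of the set of positive prefixes of $\delta^{2j}$, so it lies in $A_Y$. It contains $a\wedge b$ and $a\vee b$. Also, a positive prefix of $a$ is a prefix of $\delta^j$, so it involves only letters of $Y$, whereas $\Delta$ involves every letter.

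## 3. Proof of Theorem 1

**Lemma 3.** *Let $C$ be a left coset of $A_Y$ on which $\inf\le0$, and let $s\in\Sigma$ satisfy $sC=C$. Then every positive $y\in C$ with $s\not\preceq y$ is absorbable.*

*Proof.* Clearly $\inf y=0$. Choose $k\ge1$ with $y\preceq\Delta^k$, and put $m=y\vee s^k$. From $1\preceq y\preceq m\preceq\Delta^k$ we get
$$\Delta^{-k}\preceq m^{-1}\preceq m^{-1}y\preceq 1 .$$
So $m^{-1}$ and $m^{-1}y$ both have supremum $0$ and infimum $-k$, unless $m^{-1}\preceq\Delta^{-1}$ or $\Delta^{1-k}\preceq m^{-1}y$. These two exceptions can be rewritten as
$$\Delta\preceq m\qquad\text{and}\qquad m\preceq y\Delta^{k-1}.$$
The first is impossible, because $m\preceq y\vee s^ky\in C$. The second would give
$$s^k\preceq s\Delta^{k-1}\wedge y\Delta^{k-1}=(s\wedge y)\Delta^{k-1}=\Delta^{k-1},$$
contradicting (F2). Thus $m^{-1}$ absorbs $y$. ∎

**Proof of (a).** Since $|\Sigma|\ge3$, we may enlarge $Y$ so that $2\le|Y|<|\Sigma|$.

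*Step 1: every $a\in A_Y$ is a product of two absorbable elements.*

By Lemma 3 with $C=A_Y$, a positive element of $A_Y$ is absorbable as soon as some letter of $Y$ is not a prefix of it.

Put $u=(1\wedge a)^{-1}$ and $v=ua$. Then $a=u^{-1}v$ and $u\wedge v=1$, and $u,v$ are positive elements of $A_Y$. If both are nontrivial, a first letter of either one is not a prefix of the other. So both are absorbable.

Otherwise, inverting $a$ if necessary, we may assume that $a$ is positive. Pick $t\in Y$ and write $a=t^jb$ with $j\geq 0$, $b$ positive and $t\not\preceq b$. Then $b$ is absorbable. So is $t^j$, because $Y$ has a second letter.

*Step 2: $g\in\Delta^p\,y\,A_Y$ for some $p\in\mathbb Z$ and some absorbable $y$.*

For $a\in A_Y$ we have $\inf(g^{-1})+\inf(ga)\le\inf a\le0$. So $\inf$ attains a maximum $p$ on $gA_Y$. The coset $C=\Delta^{-p}gA_Y$ then contains positive elements, and $\inf\le0$ on it. Since $sgA_Y=gA_Y$, the letter $s'=\Delta^{-p}s\Delta^p$ satisfies $s'C=C$.

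Let $y$ be a shortest positive element of $C$. Then $s'\not\preceq y$, since otherwise $s'^{-1}y$ would be a shorter one. By Lemma 3, $y$ is absorbable.

The two steps give $g=\Delta^py_1y_2y_3$. Now $\Delta$ fixes $o$, and each $y_i$ moves $o$ by at most 1. So $d(o,go)\le3$. ∎

**Proof of (b).** Let $P=\alpha A_Y\alpha^{-1}$ with $\emptyset\ne Y\subsetneq\Sigma$. Part (a) applies to every element normalizing $A_Y$, with any $s\in Y$. Hence the orbit of $\alpha o$ under the normalizer of $P$ has diameter at most 3.

If $g$ is periodic, or permutes the vertices of a simplex of $\mathcal P(A)$, then some power $g^j$ with $j\ge1$ normalizes such a $P$. So $g^j$ is elliptic. An orbit of $\langle g\rangle$ is a finite union of orbits of $\langle g^j\rangle$, so $g$ is elliptic too. ∎

This completes the proof of the main theorem.

**Remark (four factors).** The element $g$ in (a) is a product of four absorbable elements. Conjugation by $\Delta$ preserves absorbability, so Step 2 gives $g\in y'\Delta^pA_Y$ with $y'$ absorbable. By Step 1, it suffices to find an absorbable element in $\Delta^{\pm k}A_Y$ for each $k\geq1$ and each sign.

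Take distinct $r,t\in Y$. Put $m=t^k\vee r^k\in A_Y$ and $c=m^{-1}\Delta^k\in A^+$. The proof of Lemma 3, with $y=t^k$, shows that $x=t^{-k}m$ has infimum $0$ and supremum $k$. So does $xc=t^{-k}\Delta^k$. Hence $\inf c=0$ and $x$ absorbs $c$. The required elements are $c^{-1}=\Delta^{-k}m$ and $\Delta^kc\Delta^{-k}=\Delta^km^{-1}$.

**Credit.** Splitting off a power of a letter, as in Step 1, is also used in [AC] and [CW2]. The latter combines it with irreducible fractions to treat reducible groups. The choice of representative in Step 2 resembles the construction of a transversal by Antolín and Paris [AP, Theorem 3.3].

## 4. Proof of Theorem 2

This section is independent of Section 3. Let $A$ be irreducible with $|\Sigma|\ge2$, and let $W$ be its Coxeter group. For $x\in A^+$, let $L(x)$ and $R(x)$ be the sets of letters with which a positive word for $x$ can begin and end, respectively.

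We use the following standard facts [BS, De].

- The element $\Delta^2$ is central.
- For positive $x$, each of the conditions $L(x)=\Sigma$ and $R(x)=\Sigma$ is equivalent to $x\in\Delta A^+=A^+\Delta$.
- Simple elements correspond bijectively to elements of $W$. Under this correspondence, $L$ and $R$ are the left and right descent sets.
- If $uv=\Delta$ with $u,v$ positive, then $L(v)=\Sigma\setminus R(u)$.

**Lemma 4.** *Let $x,y\in A^+$.*

*(i) If $x$ is simple and $L(y)\subseteq R(x)$, then $L(xy)=L(x)$.*

*(ii) If $\Delta\preceq xy$, then $R(x)\cup L(y)=\Sigma$.*

*(iii) If $R(x)=L(y)=\{s\}$, then $L(xy)=L(x)$ and $R(xy)=R(y)$. Moreover, every positive prefix $e$ of $xy$ satisfies $e\preceq x$ or $x\preceq e$.*

*Proof.* (i) The sets $L(y)$ and $L(x^{-1}\Delta)$ are disjoint, so $xy\wedge\Delta=x(y\wedge x^{-1}\Delta)=x$. The claim follows because every letter is a prefix of $\Delta$.

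(ii) Put $v=y\wedge\Delta$ and write $\Delta=uv$. Then $\Delta\preceq xy\wedge x\Delta=xv$. So $xv\in A^+uv$, that is, $x\in A^+u$. Thus $\Sigma=R(u)\cup L(v)\subseteq R(x)\cup L(y)$.

(iii) A word for $x$ followed by a word for $y$ has $ss$ at the junction. No side of a defining relation contains $ss$, so no relation applies across the junction. Hence every positive word for $xy$ is a word for $x$ followed by a word for $y$. ∎

Calvez and Wiest [CW2] use elements similar to the next one, together with their reverses. They obtain them from a type-by-type analysis of Gebhardt and Tawn [GT]. Our construction is uniform.

**Lemma 5.** *There are a letter $s$ and a product $h$ of two simple elements such that, with $J=\Sigma\setminus\{s\}$:*

- *$R(h)\supseteq J$;*
- *$L(hy)=\{s\}$ for every positive $y$ with $L(y)\subseteq J$.*

*Proof.* We work in the geometric representation of $W$, with simple roots $\alpha_t$ for $t\in\Sigma$; see [Hu]. The Coxeter graph is a tree. For each edge $\{t,t'\}$, choose an orientation and consider the root $t(\alpha_{t'})=\alpha_{t'}+c\,\alpha_t$, where $c>0$. A vector $\lambda$ is orthogonal to this root exactly when
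$$(\lambda,\alpha_{t'})=-c\,(\lambda,\alpha_t).$$
Since the graph is a tree, these equations define a line. Fix $\lambda\neq0$ on it. The numbers $(\lambda,\alpha_t)$ are nonzero and alternate in sign along the edges. So $T=\{t:(\lambda,\alpha_t)<0\}$ is neither empty nor all of $\Sigma$.

Choose $w\in W$ such that $\omega=w\lambda$ satisfies $(\omega,\alpha_t)\ge0$ for all $t$. Like $\lambda^\perp$, the hyperplane $\omega^\perp$ is spanned by roots. The coefficients of a root all have the same sign, so each root in $\omega^\perp$ is a combination of simple roots in $\omega^\perp$. Hence exactly one simple root $\alpha_s$ is not orthogonal to $\omega$. The subgroup $W_J$ generated by $J=\Sigma\setminus\{s\}$ fixes $\omega$.

For $u\in W_Jw$ we have $(\omega,u\alpha_t)=(\lambda,\alpha_t)\neq0$. So the root $u\alpha_t$ is negative exactly when $t\in T$. In other words, every element of $W_Jw$ has right descent set $T$. In particular, this coset contains neither the identity nor the longest element of $W$. Its shortest element $u_1$ therefore has $L(u_1)=\{s\}$, and its longest element $u_2$ has $L(u_2)=J$.

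Let $h_1,h_2$ be the simple elements corresponding to $u_1,u_2^{-1}$. Then
$$L(h_1)=\{s\},\qquad R(h_1)=T=L(h_2),\qquad R(h_2)=J.$$
Put $h=h_1h_2$ and apply Lemma 4(i) twice. ∎

Identify $A/\langle\Delta\rangle$ with
$$V=\{y\in A:\inf y=0\}=\{y\in A^+:L(y)\ne\Sigma\}.$$
The action of $A$ becomes $g\cdot y=gy\Delta^{-\inf(gy)}$. Consider the following subsets of $V$:
$$D=\{y\in A^+:L(y)=\{s\}\},\qquad E=\{y\in A^+:L(y)\subseteq J\}.$$
Lemma 5 says that $hE\subseteq D$. In particular, $L(h)=\{s\}$.

Let $\bar h$ be $h$ written backwards. Then $R(\bar h)=\{s\}$, so $\bar h\in V$. Since $L(\bar h)\supseteq J$, it follows that $L(\bar h)=J$. The palindrome $q=h\bar h$ therefore has $L(q)=R(q)=\{s\}$, and it involves every letter. Put
$$z=sq,\qquad U=zD,\qquad f=z\,h\bar hh^{-1}z^{-1}.$$
By Lemma 4(iii), $R(z)=\{s\}$, and both $qD$ and $U$ are contained in $D$.

**Lemma 6.** *We have $f^{\pm1}\cdot(V\setminus U)\subseteq U$.*

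*Proof.* Let $y\in V\setminus E$. Then $R(\bar h)\cup L(y)=L(y)\ne\Sigma$, so $\bar hy\in V$ by Lemma 4(ii). As $L(\bar hy)\supseteq J$, we get $\bar hy\in E$. So the action gives maps
$$V\setminus U\xrightarrow{z^{-1}}V\setminus D\xrightarrow{h^{-1}}V\setminus E\xrightarrow{\ \bar h\ }E\xrightarrow{\ h\ }D\xrightarrow{\ z\ }U.$$
Thus $f$ moves $V\setminus U$ off itself, and therefore so does $f^{-1}$. ∎

The next argument is close to the uniqueness part of [AP, Theorem 3.3].

**Lemma 7.** *If $X\subsetneq\Sigma$ and $1\ne a\in A_X$, then $a\cdot U\subseteq V\setminus U$.*

*Proof.* Suppose that $ay=y'\Delta^p$ with $a\in A_X$ and $y,y'\in U$. We show that $a=1$. Swapping $y,y'$ and inverting $a$ if necessary, assume $p\ge0$.

Suppose that $p>0$. Write $a=u^{-1}v$ with $u,v$ positive elements of $A_X$. Then
$$\Delta\preceq uy'\Delta^p=(vs)(s^{-1}y).$$
Since $s^{-1}y\in qD$, we have $L(s^{-1}y)=\{s\}\subseteq R(vs)$. Lemma 4(ii) gives $R(vs)=\Sigma$, so $v\in A^+\Delta s^{-1}$. The positive element $\Delta s^{-1}$ involves every letter of $J$. It also involves $s$, because $\Delta$ ends with $sts$ for any neighbour $t$ of $s$ in the Coxeter graph. This contradicts $v\in A_X$. Hence $ay=y'$.

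For $x\in A^+$, put $F(x)=\{e\in A_X:e\preceq x\}$. If $e\in F(x)$, then $1\vee e\in F(x)$. So $F(x)$ has a greatest element, namely the join of its finitely many positive elements.

If $e\in F(y)$, then $1\vee e$ is comparable with $z$ by Lemma 4(iii). Since $z$ involves every letter, we must have $1\vee e\preceq z$. Thus $F(y)=F(z)$, and likewise $F(y')=F(z)$.

But $F(y')=aF(y)$. So left multiplication by $a$ is an order automorphism of $F(z)$, and it fixes the greatest element. Hence $a=1$. ∎

**Proof of Theorem 2.** We may assume that $X$ and $Y$ are nonempty, so that $A_X$ and $A_Y$ are infinite. The sets $U$ and $V\setminus U$ are nonempty. By Lemma 7, nontrivial elements of $A_X$ send $U$ into $V\setminus U$. By Lemmas 6 and 7, nontrivial elements of $fA_Yf^{-1}$ send $V\setminus U$ into $U$. The ping-pong lemma gives (a).

Put $g_*=fsf^{-1}\Delta^{16}$. Since $\Delta^2$ acts trivially on $V$, the same ping-pong argument with $Y=\{s\}$ shows that $g_*$ has infinite order and that $\langle A_X,g_*\rangle=A_X*\langle g_*\rangle$.

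Finally, $f=(zq)(zh)^{-1}$, where $zq$ and $zh$ are products of 9 and 7 simple elements, respectively. So $\inf(fsf^{-1})\ge-16$ and $\sup(fsf^{-1})\le17$. Therefore $1\preceq g_*\preceq\Delta^{33}$, and $g_*$ is a product of at most 33 simple elements. ∎

## References

[AC] Y. Antolín and M. Cumplido, *Parabolic subgroups acting on the additional length graph*, Algebr. Geom. Topol. 21 (2021), 1791–1816. arXiv:1906.06325.

[AP] Y. Antolín and L. Paris, *Transverse properties of parabolic subgroups of Garside groups*, arXiv:1902.10207.

[BS] E. Brieskorn and K. Saito, *Artin-Gruppen und Coxeter-Gruppen*, Invent. Math. 17 (1972), 245–271.

[CGGW] M. Cumplido, V. Gebhardt, J. González-Meneses and B. Wiest, *On parabolic subgroups of Artin–Tits groups of spherical type*, Adv. Math. 352 (2019), 572–610.

[CW1] M. Calvez and B. Wiest, *Curve graphs and Garside groups*, Geom. Dedicata 188 (2017), 195–213. arXiv:1503.02482.

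[CW2] M. Calvez and B. Wiest, *Acylindrical hyperbolicity and Artin–Tits groups of spherical type*, Geom. Dedicata 191 (2017), 199–215. arXiv:1606.07778.

[CW3] M. Calvez and B. Wiest, *Hyperbolic structures for Artin–Tits groups of spherical type*, arXiv:1904.02234.

[De] P. Deligne, *Les immeubles des groupes de tresses généralisés*, Invent. Math. 17 (1972), 273–302.

[DP] P. Dehornoy and L. Paris, *Gaussian groups and Garside groups, two generalisations of Artin groups*, Proc. London Math. Soc. 79 (1999), 569–604.

[GT] V. Gebhardt and S. Tawn, *On the penetration distance in Garside monoids*, J. Algebra 451 (2016), 544–576.

[Hu] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
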